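\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cU}{\mathcal{U}}

\title[Selflessness of amalgamated free products]{An elementary proof of selflessness for reduced amalgamated free products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gao, Kunnawalkam Elayavalli, Patchell and Teryoshin on selfless inclusions in reduced amalgamated free products. The free Haar unitary is an explicit sequence of words, and its freeness is checked with a single projection. The proof starts from the construction of reduced free products and uses neither the PHP property nor Pimsner algebras. The same method recovers their theorem on HNN extensions.
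\end{abstract}

\maketitle

\section{Introduction}

An amalgamated free product of groups acts on its Bass--Serre tree \cite{Ser}, and free products can be found inside it by playing ping-pong on the two sides of an edge. For Voiculescu's reduced amalgamated free products of $C^*$-algebras \cite{Voi}, the two sides become complementary subspaces of a Fock space. Decompositions of this kind underlie Avitzour's simplicity theorem for free products \cite{Avi}. Simplicity in the presence of an amalgam was later studied by McClanahan \cite{McC} and Ivanov \cite{Iva}.

Robert's selflessness \cite{Rob} strengthens simplicity and, for tracial algebras, implies stable rank one and strict comparison. It has been established for many group $C^*$-algebras \cite{AGKP,Oza} and reduced free products \cite{FKOP}, and was extended to inclusions in \cite{HKPR}. Our purpose is to give an elementary proof of the following theorem of Gao, Kunnawalkam Elayavalli, Patchell and Teryoshin.

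\begin{theorem}[{\cite[Theorem 1.1]{GKPT}}]\label{thm:main}
Let $B$ be a common subalgebra of two $C^*$-probability spaces $(A_1,\rho_1)$ and $(A_2,\rho_2)$, with state-preserving expectations, and let $E$ be the canonical expectation of $A=A_1*_BA_2$ onto $B$. Let $a\in A_1$ and $b,c\in A_2$ be unitaries centralizing the respective states. Assume that
\begin{enumerate}
\item $E$ vanishes on $a$, $b$, $c$ and $c^*b$;
\item $a^*Ba$ is orthogonal to $B$.
\end{enumerate}
Then the inclusion $C^*(a,b,c)\subset A$ is selfless, and hence so is $A$.
\end{theorem}

The proof in \cite{GKPT} uses a normal form for conjugates of words and three pairs of projections to verify the PHP property of \cite{Oza,HKPR}. Selflessness then comes from a chain of results in those two papers. The three pairs are amplified to arbitrarily many, and a normalized sum of partial isometries is shown to give an isometry in an ultrapower. Pimsner's universality theorem \cite{Pim} identifies the resulting algebra with the reduced free product of $A$ and the Toeplitz algebra. This produces a free semicircular element, and from it a Haar unitary.

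We avoid these steps by writing the Haar unitary down. It is the sequence
\[
(v_nuv_n^*)_n,\qquad\text{where}\quad u=bac^*,\quad v_n=(ba)^nca .
\]
Let $p$ be the projection onto the words that begin in $A_2$. The nonzero powers of $u$ compress to zero under $1-p$, and for each word $x$ the element $v_n^*xv_n$ eventually compresses to a scalar under $p$. A ping-pong lemma, which we prove directly, turns these two facts into an embedding of $A*_rC(\T)$. With other words in place of $u$ and $v_n$ we also recover the companion result for HNN extensions.

\begin{theorem}[{\cite[Theorem 1.3]{GKPT}}]\label{thm:hnn}
Let $\rho$ be a faithful state on $A$, and let $\theta:B_1\to B_{-1}$ be a state-preserving isomorphism between subalgebras of $A$ with state-preserving expectations $E_1,E_{-1}$. Let $a\in A$ be a unitary centralizing $\rho$ such that $E_1(a)=0$ and $a^*B_1a$ is orthogonal to $B_{-1}$. Then, with $w$ the stable unitary, the inclusion $C^*(a,w)\subset\mathrm{HNN}(A,\theta,B_1,B_{-1})$ is selfless.
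\end{theorem}

We close the introduction with the relation to earlier work. The statement of the ping-pong lemma is a special case of a theorem of Hasegawa \cite[Section 4.2]{Has}, proved there with a Cuntz--Pimsner model and gauge-invariant uniqueness. Our proof instead adapts the classical device of tensoring with the unilateral shift and taking a Wold decomposition. The use of Hasegawa's relations for selflessness is due to Klisse and Pagliero, and Proposition \ref{prop:criterion} is a variant of one implication of \cite[Theorem B]{KP}. Their result on amalgams \cite[Theorem D]{KP} does not contain Theorem \ref{thm:main}, since it requires one factor to be infinite dimensional. Words like $(ba)^nca$ go back to Avitzour's argument and also appear in \cite{GKPT}. What is new here is the elementary proof of the lemma and the direct verification of its hypotheses.

\section{Preliminaries on free products and selflessness}

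All algebras, inclusions and representations are unital. As in \cite{HKPR}, a $C^*$-probability space $(A,\rho)$ is assumed to act faithfully on $L^2(A,\rho)$, whose cyclic vector we denote by $\Omega$. We fix a free ultrafilter $\cU$ on $\N$ and write $(A^\cU,\rho^\cU)$ for the norm ultrapower. The algebra $C(\T)$ carries the Haar state, and $z$ is its canonical generator.

\begin{definition}[\cite{HKPR,GKPT}]
An inclusion $D\subset(A,\rho)$ is \emph{selfless} if the diagonal embedding of $A$ in some ultrapower extends to a state-preserving embedding of $A*_rC(\T)$ that sends $z$ into the ultrapower of $D$. When $D=A$, one says that $A$ is selfless.
\end{definition}

Let $A=A_1*_BA_2$ be a reduced amalgamated free product as in Theorem \ref{thm:main}, with state $\rho=\rho_1\circ E=\rho_2\circ E$, and put $A_i^\circ=A_i\cap\ker E$. A \emph{reduced word} is a nonempty product of letters taken alternately from $A_1^\circ$ and $A_2^\circ$. We use only the following standard features of the construction, including the case $B=\C$; see \cite{Voi}, \cite[Section 4.7]{BO} and \cite[Lemma 1.1]{BD}.
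\begin{itemize}
\item The reduced words lie in $\ker E$, and together with $B$ they span a dense subalgebra. If $E(y^*x^*xy)=0$ for all $y\in A$, then $x=0$.
\item In $L^2(A,\rho)$, the elements of $B$, the reduced words beginning in $A_1^\circ$, and those beginning in $A_2^\circ$ span three mutually orthogonal subspaces.
\item Compression to the GNS module of $A_i$ gives an expectation $E_{A_i}:A\to A_i$ which kills every reduced word containing a letter from the other factor.
\end{itemize}
Since $\rho=\rho_i\circ E_{A_i}$, the centralizer of $\rho_i$ lies in that of $\rho$. Also $(A,\rho)$ is a $C^*$-probability space: if $x$ acts as zero on $L^2(A,\rho)$, then each $E_{A_1}(y^*x^*xy)$ acts as zero on $L^2(A_1,\rho_1)$, so $E(y^*x^*xy)=0$ and $x=0$.

As in the proof in \cite{GKPT}, orthogonality of $a^*Ba$ to $B$ is taken to mean that $E$ kills the elements of $a^*Ba$ of state zero, that is,
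\begin{equation}\label{eq:orth}
E(a^*\beta a)=\rho(\beta)1\qquad(\beta\in B).
\end{equation}
When $\rho|_B$ is faithful, in particular for traces, this is the same as orthogonality of $a^*Ba\cap\ker\rho$ and $B\cap\ker\rho$ in $L^2$. Indeed, if these are orthogonal and $\rho(\beta)=0$, then $\gamma=E(a^*\beta a)$ has state zero and $\rho(\gamma^*\gamma)=\rho(\gamma^*a^*\beta a)=0$. The converse is clear. For non-faithful states see Remark \ref{rem:orth}.

\section{Proofs of the main results}

\subsection{Selflessness from ping-pong}

\begin{lemma}\label{lem:pingpong}
Let $(A,\rho)$ be a $C^*$-probability space and $\pi:A\to\mathbb B(H)$ a representation. Suppose that a unitary $u$ and projections $p$ and $q=1-p$ on $H$ satisfy
\[
p\pi(x)p=\rho(x)p\quad(x\in A),\qquad qu^kq=0\quad(k\neq0).
\]
Then $\pi$ extends to a representation of $A*_rC(\T)$ sending $z$ to $u$.
\end{lemma}

\begin{proof}
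Extend $\pi$ to the full free product $\mathfrak A$ of $A$ and $C(\T)$ by $\pi(z)=u$. Let $J$ be the kernel of the quotient map $\lambda:\mathfrak A\to A*_rC(\T)$. We must show that $\pi(J)=0$.

Put $C_n=A$ for even $n$ and $C_n=C(\T)$ for odd $n$, and consider
\[
L=L_0\oplus L_1\oplus L_2\oplus L_3\oplus\cdots=pH\oplus qH\oplus pH\oplus qH\oplus\cdots .
\]
Each $L_n\oplus L_{n+1}$ is a copy of $H$. Let $C_n$ act on it through $\pi$, and let $z$ act as the identity on $L_0$. Then both $A$ and $C(\T)$ act on all of $L$, so we obtain a representation $\sigma$ of $\mathfrak A$. The hypotheses say that
\begin{equation}\label{eq:shift}
\sigma(C_n^\circ)L_n\subset L_{n+1}\qquad(n\ge0).
\end{equation}

It suffices to prove that $\sigma(J)=0$. To see this, define isometries $V_m:H\to L$ by
\[
V_m\xi=m^{-1/2}(p\xi,q\xi,\dots,p\xi,q\xi,0,0,\dots),
\]
with the pair repeated $m$ times. They intertwine the actions of $A$. The vectors $\sigma(z)V_m\xi$ and $V_mu\xi$ differ only in the coordinates $0$, $2m-1$ and $2m$, so $\|\sigma(z)V_m-V_mu\|=O(m^{-1/2})$, and likewise for $z^*$. Hence $V_m^*\sigma(y)V_m\to\pi(y)$ for every $y\in\mathfrak A$.

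The vectors killed by $\sigma(J)$ form a closed invariant subspace $N$. We show by induction that $L_n\subset N$, starting from $L_{-1}=0$. Suppose that $L_n\subset N$, and write
\[
L_n\oplus L_{n+1}=\overline{\operatorname{span}}\,\sigma(C_n)L_n\ \oplus\ K .
\]
The first summand lies in $N$, and $K$ is a subspace of $L_{n+1}$ that reduces $\sigma(C_n)$. By \eqref{eq:shift}, a reduced word of length $\ell$ that begins and ends in $C_{n+1}^\circ$ maps $K$ into $L_{n+1+\ell}$, so its compression to $K$ is zero. Since $K$ reduces $\sigma(C_n)$, the same holds for every reduced word containing a letter from $C_{n+1}^\circ$. By linearity and continuity,
\[
\langle\sigma(y)\xi,\xi\rangle=\langle\sigma(E_{C_n}(\lambda(y)))\xi,\xi\rangle\qquad(y\in\mathfrak A,\ \xi\in K).
\]
Taking $y=x^*x$ with $x\in J$ gives $K\subset N$. Thus $L_{n+1}\subset N$.
\end{proof}

\begin{proposition}\label{prop:criterion}
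Let $D$ be a $C^*$-subalgebra of a $C^*$-probability space $(A,\rho)$. Let $p$ be a projection on $H=L^2(A,\rho)$ with $p\Omega=0$, and put $q=1-p$. Suppose that $u,v_1,v_2,\ldots\in D$ are unitaries centralizing $\rho$ such that
\begin{enumerate}
\item[(i)] $qu^kq=0$ for all $k\ne0$;
\item[(ii)] for each $x$ in a set with dense span in $A$, we have $pv_n^*xv_np\in\C p$ for all large $n$.
\end{enumerate}
Then $D\subset(A,\rho)$ is selfless, with $z\mapsto(v_nuv_n^*)_n$.
\end{proposition}

\begin{proof}
By (i), $u\Omega\in pH$. Evaluating at this vector shows that the scalar in (ii) is $\rho(u^*v_n^*xv_nu)=\rho(x)$. So, with $v=(v_n)_n\in D^\cU$, the relation $pv^*xvp=\rho(x)p$ holds in $\mathbb B(H)^\cU\supset A^\cU$ for all $x\in A$. Lemma \ref{lem:pingpong}, applied in a faithful representation of $\mathbb B(H)^\cU$, gives a $*$-homomorphism
\[
\Psi:A*_rC(\T)\to A^\cU,\qquad\Psi(x)=v^*xv\quad(x\in A),\qquad\Psi(z)=u .
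\]

Let $y$ be a nonempty alternating product of elements of $\ker\rho$ and nonzero powers of $z$. For large $m$, the product $y'=z^myz^{-m}$ is of the same kind and begins and ends with a nonzero power of $z$. The images of its letters alternately carry the range of $q$ into that of $p$ and back, so $q\Psi(y')q=0$. Since $q\Omega=\Omega$ and $u$ centralizes $\rho^\cU$, we get $\rho^\cU(\Psi(y))=\rho^\cU(\Psi(y'))=0$. Thus $\rho^\cU\circ\Psi$ is the free product state. That state has a faithful GNS representation, so $\Psi$ is injective. As $v$ centralizes $\rho^\cU$, the map $v\Psi(\cdot)v^*$ is the required embedding.
\end{proof}

\subsection{Selflessness of amalgamated free products}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $p$ be the projection of $H=L^2(A,\rho)$ onto the closed span of the reduced words beginning in $A_2^\circ$, and let $q=1-p$. Then $p\Omega=0$, $p$ commutes with $B$, and
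\begin{equation}\label{eq:table}
A_1^\circ\,pH\subset qH,\qquad A_2^\circ\,qH\subset pH .
\end{equation}
We apply Proposition \ref{prop:criterion} to $u=bac^*$ and $v_n=(ba)^nca$.

For (i), let $k\ge1$. The word
\begin{equation}\label{eq:powers}
u^k=b\,a\,(c^*b)\,a\cdots(c^*b)\,a\,c^*
\end{equation}
is reduced and begins and ends in $A_2^\circ$, so it maps $qH$ into $pH$. Taking adjoints handles negative $k$.

For (ii), note that \eqref{eq:table} gives $pxp=E(x)p$ for $x\in A_1$ and $qyq=E(y)q$ for $y\in A_2$. Therefore
\[
p\,xyx'p=px\,(qyq)\,x'p=E\big(xE(y)x'\big)p\qquad(x,x'\in A_1^\circ,\ y\in A_2).
\]
The operators $s=bap$ and $t=cap$ are isometries of $pH$ into itself, and $v_np=s^nt$. The last formula shows that
\begin{equation}\label{eq:three}
t^*s=0,\qquad s^*BA_2^\circ A_1^\circ p\subset Bp,\qquad s^*Bs\subset\C p .
\end{equation}
Here the first relation uses $E(c^*b)=0$ and the third uses \eqref{eq:orth}. The first relation implies that $t^*(s^*)^is^jt=\delta_{ij}p$ for $i,j\ge0$.

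Let $x$ be a product of $m\geq1$ elements of $A_1\cup A_2$. Multiplying a reduced word of length $r\ge2$ on the left by one such element gives a sum of reduced words of length at least $r-1$, ending in the same factor as before. So $x(ba)^m$ is a finite sum of reduced words $y$ ending in $A_1^\circ$, and for $n\geq m$ we have
\begin{equation}\label{eq:sum}
pv_n^*xv_np=\sum_y t^*(s^*)^n\,y\,s^{n-m}t .
\end{equation}
For each such $y$ there is a $k$ with $(s^*)^kyp\in Bp$. Indeed, if $y$ begins in $A_1^\circ$, then $pyp=0$ and $k=1$ will do. Otherwise $y$ is a product of some number $k$ of elements of $A_2^\circ A_1^\circ$, each preserving $pH$, and we apply the second relation in \eqref{eq:three} $k$ times. The third relation now gives $(s^*)^{k+1}ys\in\C p$. Hence, for $n>\max(k,m)$,
\begin{equation}\label{eq:end}
t^*(s^*)^n\,y\,s^{n-m}t\ \in\ \C\,t^*(s^*)^{n-k-1}s^{n-m-1}t\ \subset\ \C p .
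\end{equation}
Together with \eqref{eq:sum}, this proves (ii).
\end{proof}

\begin{remark}\label{rem:orth}
For non-faithful states, \eqref{eq:orth} cannot be weakened to orthogonality in $L^2$. Take $B=M_2$ and $A_1=A_2=M_2\otimes C(\T)$ with the state $x\mapsto\int x_{11}$. With $\zeta$ the coordinate function, put $a=\operatorname{diag}(\zeta,\zeta^2)$, $b=\zeta1$ and $c=\zeta^21$. Then $a^*Ba$ and $B$ are orthogonal in the $L^2$ sense, and the other hypotheses hold. The projection $e_{22}$ has state zero, so its conjugates by the powers of $z$ are mutually orthogonal in $A*_rC(\T)$. This cannot happen in an ultrapower of $A=M_2\otimes C_r^*(\mathbb F_2)$, which has a tracial state taking the value $1/2$ at $e_{22}$.
\end{remark}

\subsection{Selflessness of HNN extensions}

We recall from \cite{Ued} and \cite[Section 3.2]{GKPT} that $M=\mathrm{HNN}(A,\theta,B_1,B_{-1})$ is generated by $A$ and a unitary $w$ with $w\beta w^*=\theta(\beta)$ for $\beta\in B_1$. A \emph{reduced word} of length $k\ge1$ is now a product $x_0w^{\varepsilon_1}x_1\cdots w^{\varepsilon_k}x_k$ with $x_i\in A$ and $\varepsilon_i=\pm1$, where $E_{\varepsilon_i}(x_i)=0$ whenever $\varepsilon_i\ne\varepsilon_{i+1}$. These words and $A$ span a dense subalgebra, and $\rho$ extends to a faithful state on $M$ that vanishes on reduced words. Multiplying a reduced word of length $k\ge2$ by $w^{\pm1}$ at one end gives a sum of reduced words of length at least $k-1$, with the same exponent at the other end.

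The unitary $a$ centralizes the extended state, because the reduced words span an $A$-bimodule. So does $w$. Indeed, for $y$ reduced or in $A$, both $\rho(wy)$ and $\rho(yw)$ vanish unless $y=x_0w^*x_1$, and then both equal $\rho(\theta(E_1(x_0))E_{-1}(x_1))$.

\begin{proof}[Proof of Theorem \ref{thm:hnn}]
As in \eqref{eq:orth}, orthogonality and faithfulness give
\[
E_{-1}(a^*\beta a)=\rho(\beta)1=E_1(a\theta(\beta)a^*)\qquad(\beta\in B_1).
\]
Let $p$ and $e$ be the projections of $H=L^2(M,\rho)$ onto the closed spans of the reduced words with $x_0=1$ and with $\varepsilon_1=-1$ and $\varepsilon_1=1$, respectively. Put $q=1-p$. Then $pA\Omega=0$, and for $x\in A$,
\[
pxp=E_1(x)p,\qquad exe=E_{-1}(x)e,\qquad pxe=0,\qquad w^*ew=q .
\]
The first three relations hold because $B_1$ preserves $pH$, $B_{-1}$ preserves $eH$, and reduced words have state zero. For the last, $w^*eH$ is the closed span of $A\Omega$, $AeH$ and $(\ker E_1)pH$. These spaces are orthogonal to $pH$, and together with $pH$ they densely span $H$.

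It follows that $w^*A$ preserves $pH$ and that $wA$ preserves $eH$. Put $g=w^*a^*$. Then $s=gp$ and $t=w^*p$ are isometries of $pH$ into itself, and $t^*s=pa^*p=0$. We again apply Proposition \ref{prop:criterion}.

For (i), let $d=(waw)^*a(waw)$, a variant of a word used in \cite{GKPT}. Since $waw$ maps $qH$ into $eH$,
\[
qdq=w^*e\,a^*\theta^{-1}(E_{-1}(a))a\,ew=\rho(a)q=0 .
\]
Hence $b=gd$ and $c=w^*d$ map $qH$ into orthogonal subspaces of $pH$. This means that $qbq=qc^*q=qc^*bq=0$. As $pap=0$, formula \eqref{eq:powers} shows that $u=bac^*\in C^*(a,w)$ satisfies (i).

For (ii), take $v_n=g^nw^*$, so that $v_np=s^nt$. If $x$ is a product of fewer than $m$ elements of $A\cup\{w,w^*\}$, then $xg^m$ is a finite sum of reduced words $y$ with last exponent $-1$, and \eqref{eq:sum} holds. We claim that $(s^*)^kyp\in B_1p$ for any such word of length $k$. If $\varepsilon_1=1$, then $ypH\subset x_0eH$, so $pyp=0$. Otherwise $y=x_0w^*y'$, where $w^*y'$ preserves $pH$, and
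\[
s^*yp=s^*E_1(x_0)w^*y'p=p\,a\theta(E_1(x_0))y'\,p .
\]
Here $a\theta(E_1(x_0))y'$ is a word of the same kind of length $k-1$, or lies in $A$ if $k=1$. The claim follows by induction. Finally, $s^*\beta s=pa\theta(\beta)a^*p=\rho(\beta)p$ for $\beta\in B_1$. Thus $(s^*)^{k+1}ys\in\C p$, and \eqref{eq:end} gives (ii) as before.
\end{proof}

\begin{thebibliography}{AGKP25}

\bibitem[AGKP25]{AGKP} T. Amrutam, D. Gao, S. Kunnawalkam Elayavalli and G. Patchell, \emph{Strict comparison in reduced group $C^*$-algebras}, Invent. Math. \textbf{242} (2025), 639--657.

\bibitem[Avi82]{Avi} D. Avitzour, \emph{Free products of $C^*$-algebras}, Trans. Amer. Math. Soc. \textbf{271} (1982), 423--435.

\bibitem[BD01]{BD} E. Blanchard and K. Dykema, \emph{Embeddings of reduced free products of operator algebras}, Pacific J. Math. \textbf{199} (2001), 1--19.

\bibitem[BO08]{BO} N. Brown and N. Ozawa, \emph{$C^*$-algebras and finite-dimensional approximations}, Grad. Stud. Math. \textbf{88}, Amer. Math. Soc., 2008.

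\bibitem[FKOP25]{FKOP} F. Flores, M. Klisse, M. \'O Cobhthaigh and M. Pagliero, \emph{Selfless reduced free products and graph products of $C^*$-algebras}, arXiv:2510.24675.

\bibitem[GKPT26]{GKPT} D. Gao, S. Kunnawalkam Elayavalli, G. Patchell and L. Teryoshin, \emph{Selfless reduced amalgamated free products and HNN extensions}, arXiv:2604.06982.

\bibitem[Has16]{Has} K. Hasegawa, \emph{Bass--Serre trees of amalgamated free product $C^*$-algebras}, arXiv:1609.08837.

\bibitem[HKPR25]{HKPR} B. Hayes, S. Kunnawalkam Elayavalli, G. Patchell and L. Robert, \emph{Selfless inclusions of $C^*$-algebras}, arXiv:2510.13398.

\bibitem[Iva11]{Iva} N. Ivanov, \emph{On the structure of some reduced amalgamated free product $C^*$-algebras}, Internat. J. Math. \textbf{22} (2011), 281--306.

\bibitem[KP26]{KP} M. Klisse and M. Pagliero, \emph{A new characterisation of selflessness}, arXiv:2610.32395.

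\bibitem[McC94]{McC} K. McClanahan, \emph{Simplicity of reduced amalgamated products of $C^*$-algebras}, Canad. J. Math. \textbf{46} (1994), no.~4.

\bibitem[Oza25]{Oza} N. Ozawa, \emph{Proximality and selflessness for group $C^*$-algebras}, arXiv:2508.07938.

\bibitem[Pim97]{Pim} M. Pimsner, \emph{A class of $C^*$-algebras generalizing both Cuntz--Krieger algebras and crossed products by $\mathbb Z$}, Fields Inst. Commun. \textbf{12}, Amer. Math. Soc., 1997, 189--212.

\bibitem[Rob25]{Rob} L. Robert, \emph{Selfless $C^*$-algebras}, Adv. Math. \textbf{478} (2025), Paper No. 110409.

\bibitem[Ser80]{Ser} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem[Ued05]{Ued} Y. Ueda, \emph{HNN extensions of von Neumann algebras}, J. Funct. Anal. \textbf{225} (2005), 383--426.

\bibitem[Voi85]{Voi} D. Voiculescu, \emph{Symmetries of some reduced free product $C^*$-algebras}, Lecture Notes in Math. \textbf{1132}, Springer, 1985, 556--588.

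\end{thebibliography}

\end{document}
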